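\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rwspt}{\mathrm{RWSPT}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bs}{\bm{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{\widetilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title{Optimal Robustness for Weighted Completion Time\\ with Predicted Processing Times}
\author{Claude}
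\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study total weighted completion time on identical machines when the
scheduler sees only a prediction \(\mu_j\) of each processing time, with
\(\mu_j\leq p_j\leq\alpha\mu_j\). Ayalon and Cohen showed that no
deterministic nonpreemptive algorithm has ratio below \(\sqrt\alpha\). They
asked whether a single polynomial-time algorithm can achieve
\((1+\eps)\sqrt\alpha\) for all \(\alpha\geq1\) at once.

We answer this question with a stronger bound. In time \(f(\eps)\) times a
polynomial, and without knowing \(\alpha\), we compute one fixed schedule
whose ratio is at most
\[
  \max\{\sqrt\alpha,\;1+\eps\}\qquad\text{for every }\alpha\geq1.
\]
The first term is optimal, and the second cannot be removed unless
\(\mathrm P=\mathrm{NP}\). The main ingredient is an approximation scheme for
\(P\|\sum_jw_jC_j\) with additive error \(\eps\sum_jw_jp_j\).

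We also determine the exact ratio of Smith's list rule for every distortion
and every fixed number \(m\) of machines. It equals \(\sqrt\alpha\) if and
only if \(\alpha\geq(2-1/m)^2\). This refines the main theorem of Ayalon and
Cohen, which gives the supremum over \(m\), and extends the
J\"ager--Skutella bound for \(\alpha=1\).
\end{abstract}

\section{Introduction}

Total weighted completion time is a basic objective of machine scheduling.
There are \(n\) jobs, with weights \(w_j>0\) and processing times \(p_j>0\),
to be run without preemption on \(m\) identical machines. The goal is to
minimize \(\sum_jw_jC_j\), where \(C_j\) is the completion time of job \(j\).
With exact processing times the problem is well understood. Sorting by
nonincreasing \(w_j/p_j\) is optimal on one machine~\cite{smith}, list
scheduling in this order has ratio \((1+\sqrt2)/2\)~\cite{kk}, and the optimum
can be approximated to any fixed accuracy~\cite{sw}. What can an efficient
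algorithm guarantee if it sees only estimates of unknown quality?

\paragraph*{Prediction model.}
We use the model of Ayalon and Cohen~\cite{ac}. The input consists of \(m\),
the weights \(\bw\), and positive nominal times \(\bmu\). The true times
satisfy \(\bmu\leq\bp\leq\alpha\bmu\) componentwise, where \(\alpha\geq1\) is
the \emph{distortion}, and an algorithm learns \(p_j\) when job \(j\)
finishes. Its cost is compared with \(\opt(\bp)\), the least cost of a
schedule that knows \(\bp\) in advance.

A \emph{fixed schedule} \(S\) prescribes a sequence of jobs for each machine
and runs it without idle time. We write \(\cost_{\bp}(S)\) for its cost. The
list rule \(\rwspt\) instead sorts by nonincreasing \(w_j/\mu_j\) and gives
each job to the first available machine. Let \(\cR_m(\alpha)\) be its
worst-case ratio on \(m\) machines, under the worst resolution of ties.

\paragraph*{The known benchmark.}
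For each \(m\) and \(\alpha\), every deterministic nonpreemptive algorithm has
worst-case ratio at least \(\sqrt\alpha\), even if it knows \(\alpha\)
\cite[Lemma~2.7]{ac}. Ayalon and Cohen analyze three ways to approach this
bound.
\begin{itemize}
\item The list rule. Their main theorem computes
\(\cL(\alpha)=\sup_m\cR_m(\alpha)\), which is \(\sqrt\alpha\) for
\(\alpha\geq4\) and larger for \(\alpha<4\).
\item An exact optimum for \(\bmu\). It has ratio at most \(\sqrt\alpha\) for
all \(\alpha\), but is NP-hard to find.
\item A \((1+\delta)\)-approximation for \(\bmu\). It has ratio at most
\(\sqrt\alpha+\alpha\delta\), which gives \((1+\eps)\sqrt\alpha\) on a bounded
range of distortions chosen in advance.
\end{itemize}
They leave open whether one polynomial-time algorithm, with \(m\) in the
input, achieves \((1+\eps)\sqrt\alpha\) on the whole range \(\alpha\geq1\).

\paragraph*{Our main results.}
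We resolve this question, and we also remove the factor \(1+\eps\) except when
\(\alpha\) is close to one. In algorithmic statements the data are rational,
\(m\) is part of the input, \(|I|\) is the input length, and \(f\) is a
computable function.

\begin{theorem}[Optimal robust algorithm]\label{thm:main}
There is a deterministic algorithm that, given \(\eps\in(0,1]\) and
\((\bmu,\bw,m)\), computes in time \(f(\eps)\,|I|^{O(1)}\) a fixed schedule
\(S\) such that
\[
  \cost_{\bp}(S)\leq\max\{\sqrt\alpha,\,1+\eps\}\,\opt(\bp)
  \qquad\text{for every }\alpha\geq1
  \text{ and }\bmu\leq\bp\leq\alpha\bmu .
\]
\end{theorem}

Thus one schedule meets the lower bound exactly for all
\(\alpha\geq(1+\eps)^2\). To our knowledge, no polynomial-time algorithm was
known to meet it at any \(\alpha\in(1,4)\), even with \(\alpha\) given. At
\(\alpha=1\) the problem is strongly NP-hard~\cite[Problem~SS13]{gj}. Hence,
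unless \(\mathrm P=\mathrm{NP}\), we can neither take \(\eps=0\) nor make
\(f\) polynomial in \(1/\eps\). The ratio of a fixed schedule is unchanged by
scaling \(\bp\), so the theorem also covers two-sided errors, with
\(\alpha=\max_j(p_j/\mu_j)/\min_j(p_j/\mu_j)\).

The proof uses a new result about the classical problem without predictions.

\begin{theorem}[Additive approximation scheme]\label{thm:additive}
Given \(\eps\in(0,1]\) and \((\bmu,\bw,m)\), one can compute
deterministically, in time \(f(\eps)\,|I|^{O(1)}\), a schedule \(S\) with
\[
  \cost_{\bmu}(S)\leq\opt(\bmu)+\eps\sum_jw_j\mu_j .
\]
\end{theorem}

The sum \(\sum_jw_j\mu_j\) is at most \(\opt(\bmu)\), and can be smaller by a
factor of order \(n/m\). This guarantee is therefore stronger than a
multiplicative one.

Our last result gives the loss of the list rule for each machine count.

\begin{theorem}[List rule on \(m\) machines]\label{thm:list}
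For every \(m\geq1\) and \(\alpha\geq1\),
\[
  \cR_m(\alpha)=\cL_m(\alpha),
\]
where \(\cL_m\) is the explicit algebraic expression \eqref{eq:Lm}. Moreover,
\(\cR_m(\alpha)=\sqrt\alpha\) if and only if \(\alpha\geq(2-1/m)^2\).
\end{theorem}

On two machines, for example, the list rule is optimal from \(\alpha=9/4\)
onward. The curve \(\cL\) of~\cite{ac} is the upper envelope of the curves
\(\cL_m\).

\subsection{Our techniques}

\paragraph*{Two conditions for exact robustness.}
The worst case for the bound \(\sqrt\alpha\) consists of very small jobs. A job
of positive size leaves slack proportional to \((\sqrt\alpha-1)w_jp_j\), and
we spend this slack in two ways. For bounded \(\alpha\) it absorbs the error
in Theorem~\ref{thm:additive}. For large \(\alpha\) we use a condition on
individual jobs: each should interact with the jobs on its own machine little
more than with those on an average machine. The permitted excess grows like
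\(\sqrt\alpha\,w_j\mu_j\).

\paragraph*{One schedule for all distortions.}
Local search enforces the second condition without increasing the nominal
cost, but its convergence bound depends on the spread of the products
\(w_j\mu_j\). We run it only on jobs whose product is within a polynomial
factor of the largest, and insert the others greedily. The inserted jobs are
negligible while \(\sqrt\alpha=O(n)\). Beyond that point the permitted excess
is large enough to cover greedy insertion.

\paragraph*{The additive scheme.}
We first split the jobs into blocks of comparable Smith ratio. Within a block,
small jobs are treated as divisible. The obstacle is that the remaining jobs
may have many size scales and may crowd onto a few machines. An exchange
argument shows that any set of them can move, at no cost, to a machine holding
only divisible work. After a small fraction of the machines has been cleared,
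this leaves boundedly many configurations to try.

\paragraph*{The list rule.}
For fixed \(m\), the prefix--suffix cut of~\cite{ac} leads to an optimization
problem in \(m+1\) real variables. A curvature argument shows that some
maximizer has at most two distinct suffix sizes, and the formula follows by
minimizing quadratics.

\subsection{Related work}

The closest work is~\cite{ac}. Our endpoint estimates and the hybrid
assignment in Lemma~\ref{lem:additive-transfer} come from the proof of their
transfer lemma, where the slack term already appears.
Section~\ref{sec:list} uses their reductions and their cut, and extends their
lower-bound instances. The error measure originates in the work of Azar,
Leonardi, and Touitou on flow time~\cite{alt1,alt2}.

For exact processing times, Schwiegelshohn simplified the Kawaguchi--Kyan
analysis~\cite{schw}, and J\"ager and Skutella found the ratio for each
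\(m\)~\cite{js}. The water-filling bound that we use appears in these
analyses, and von Aspern, Schulz, and Vairo recently made it the basis of an
LP relaxation~\cite{asv}. Viewing the objective as a convex quadratic form is
due to Skutella~\cite{skutella}, and its inner-product form to Cole et
al.~\cite{cole}. Correa and Mu\~noz use that form to analyze local
search~\cite{cm}.

The bounds of Eastman, Even, and Isaacs give Theorem~\ref{thm:additive} with
\(\eps=1/2\)~\cite{eei}. Multiplicative schemes were given by Skutella and
Woeginger~\cite{sw} and, with efficient running time, by Epstein and
Levin~\cite{el}. We borrow the division into ratio blocks from~\cite{sw}, and
configurations from load balancing~\cite{aawy}. Buchem et al.\ introduced
additive schemes with error \(\eps\max_jp_j\) for makespan and related
objectives~\cite{brvw}; efficient versions appear in~\cite{jos}. Our final
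rounding step is a theorem of Liu and Reis~\cite{lr}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:robust}
derives Theorem~\ref{thm:main} from Theorem~\ref{thm:additive}, which is
proved in Section~\ref{sec:additive}. Section~\ref{sec:list} proves
Theorem~\ref{thm:list}.

\section{Common notation and structural bounds}\label{sec:prelim}

Throughout, \(q:=\sqrt\alpha\) and \(\beta:=\alpha-1\). In the algorithmic
sections we assume \(m<n\), since otherwise each job gets its own machine.

\subsection{Load profiles and imbalance}

Let \(J\) be the job set. Put \(r_j:=w_j/\mu_j\) and \(d_j:=w_j\mu_j\), and
write \(D(X):=\sum_{j\in X}d_j\) and \(D:=D(J)\). Represent job \(j\) by the
function \(f_j:=\mu_j\one_{(0,r_j]}\in L^2(0,\infty)\), and let
\[
  K_{ij}:=\langle f_i,f_j\rangle=\mu_i\mu_j\min\{r_i,r_j\}.
\]
Then \(K_{jj}=d_j\) and \(0\leq K_{ij}\leq\sqrt{d_id_j}\).

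We identify an assignment \(P:J\to[m]\) with a fixed schedule that orders each
machine by nonincreasing \(r_j\). For \(X\subseteq J\), the \emph{profile}
\(v^P(X)\in L^2(0,\infty)^m\) has \(k\)th coordinate
\(\sum_{j\in X,\,P(j)=k}f_j\). Its value at \(\theta\) lists the nominal
machine loads of the jobs in \(X\) with \(r_j\geq\theta\). Replacing every
coordinate by the average of all \(m\) coordinates gives a vector
\(\bar v(X)\) that does not depend on \(P\). The remainder
\(\tv^P(X):=v^P(X)-\bar v(X)\) is orthogonal to it, and
\begin{equation}\label{eq:inner}
  \langle\tv^P(X),\tv^P(Y)\rangle=\sum_{i\in X,\,j\in Y}K_{ij}\chi_{ij},
  \qquad \chi_{ij}:=\one[P(i)=P(j)]-\frac1m .
\end{equation}
The \emph{imbalance} of \(P\) on \(X\) is \(\Phi_X(P):=\|\tv^P(X)\|^2\), and
\(\Phi_X^*\) is its minimum over \(P\). We omit the subscript when \(X=J\). If
\(i\) precedes \(j\) on a machine, the pair contributes \(w_j\mu_i=K_{ij}\) to
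the nominal cost. Hence
\(2\cost_{\bmu}(P)=D+\|\bar v(J)\|^2+\Phi(P)\), and Smith's rule gives
\begin{equation}\label{eq:gap}
  \cost_{\bmu}(P)-\opt(\bmu)=\tfrac12\bigl(\Phi(P)-\Phi^*\bigr).
\end{equation}

\begin{lemma}[Gluing]\label{lem:glue}
Given assignments of disjoint sets \(X\) and \(Y\), some cyclic shift of the
machines in the assignment of \(Y\) gives a joint assignment \(P\) with
\[
  \sum_{i\in X,\,j\in Y}K_{ij}\chi_{ij}\leq0,
  \qquad\text{and hence}\qquad
  \Phi_{X\cup Y}(P)\leq\Phi_X(P)+\Phi_Y(P).
\]
\end{lemma}

\begin{proof}
For \(i\in X\) and \(j\in Y\), the average of \(\chi_{ij}\) over the \(m\)
shifts is zero.
\end{proof}

We call the case \(Y=\{j\}\) \emph{greedy insertion}. It raises the imbalance
by at most \(d_j\). In particular, \(\Phi_X^*\leq D(X)\).

\subsection{Endpoint realizations}

An \emph{endpoint vector} has \(p_j=\sigma_j\mu_j\), where \(\sigma_j=1\) on a
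set \(A\) of unstretched jobs and \(\sigma_j=\alpha\) on the set
\(B=J\setminus A\) of stretched jobs. For \(\rho\geq0\), the function
\(\cost_{\bp}(P)-\rho\,\opt(\bp)\) is convex in \(\bp\), because \(\opt\) is a
minimum of linear functions. It is therefore enough to bound the ratio of a
fixed schedule at endpoint vectors. Put \(D_{\bp}:=\sum_jw_jp_j\geq D\).

\begin{lemma}[Endpoint bounds]\label{lem:endpoint}
Let \(\bp\) be an endpoint vector, and let \(Q\) be the assignment of an
optimal schedule for \(\bp\). For every assignment \(P\),
\begin{align}
  2\cost_{\bp}(P)&\leq D_{\bp}+\alpha\|v^P(J)\|^2-\beta\|v^P(A)\|^2,
  \label{eq:upper}\\
  2\,\opt(\bp)&\geq D_{\bp}+\|v^Q(J)\|^2+\beta\|v^Q(B)\|^2.
  \label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
If \(i\) precedes \(j\) on a machine, the pair contributes
\(\sigma_ir_j\mu_i\mu_j\). In any schedule this is at least
\(\min\{\sigma_i,\sigma_j\}K_{ij}\). In \(P\) we have \(r_j\leq r_i\), so it is
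at most \(\max\{\sigma_i,\sigma_j\}K_{ij}\). Sum over the pairs and add the
terms \(w_jp_j=\sigma_jK_{jj}\).
\end{proof}

For vectors \(a,b\) in any inner-product space,
\(\|a+b\|^2\leq(1+1/q)\|a\|^2+(1+q)\|b\|^2\). Multiplying by \(q(q-1)\) gives
\begin{equation}\label{eq:cs}
  q(q-1)\|a+b\|^2\leq\beta\|a\|^2+q\beta\|b\|^2,
\end{equation}
or equivalently
\begin{equation}\label{eq:twoblock}
  \alpha\|a+b\|^2-\beta\|a\|^2\leq q\bigl(\|a+b\|^2+\beta\|b\|^2\bigr).
\end{equation}

\section{Optimal robustness in polynomial time}\label{sec:robust}

\subsection{Two transfer lemmas}

The first lemma is an additive form of \cite[Lemma~4.1]{ac}.

\begin{lemma}[Additive transfer]\label{lem:additive-transfer}
If \(\Phi(P)\leq\Phi^*+\Delta\), then every endpoint vector satisfies
\[
  2\cost_{\bp}(P)\leq2q\,\opt(\bp)-(q-1)D_{\bp}+\alpha\Delta .
\]
\end{lemma}

\begin{proof}
Let \(Q\) be as in Lemma~\ref{lem:endpoint}, and put \(a:=v^P(A)\) and
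\(b:=v^Q(B)\). The number \(\|v^P(J)\|^2-\Delta\) is at most the squared norm
of the profile of any assignment of \(J\). Apply this to \(Q\), and to the
assignment that follows \(P\) on \(A\) and \(Q\) on \(B\). Since
\(\alpha=q+q(q-1)\), inequality \eqref{eq:cs} gives
\begin{align*}
  \alpha\bigl(\|v^P(J)\|^2-\Delta\bigr)
  &\leq q\|v^Q(J)\|^2+q(q-1)\|a+b\|^2\\
  &\leq\beta\|a\|^2+q\bigl(\|v^Q(J)\|^2+\beta\|b\|^2\bigr).
\end{align*}
Now use \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

This lemma loses its force when \(\alpha\) is large. The next one does not.
Define the \emph{excess} of job \(j\) by
\[
  e_j(P):=\sum_{i\in J}K_{ij}\chi_{ij},
\]
where the sum includes \(i=j\).

\begin{lemma}[Local transfer]\label{lem:local-transfer}
Let \(c,t\geq0\), and suppose that \(e_j(P)\leq cd_j+t\) for all \(j\). Then
every endpoint vector satisfies
\[
  2\cost_{\bp}(P)\leq2q\,\opt(\bp)-(q-1-2c)D_{\bp}+2\alpha nt .
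\]
\end{lemma}

\begin{proof}
Split each profile in \eqref{eq:upper} into its two orthogonal parts. Since
\(\|\bar v(X)\|\leq\|v^Q(X)\|\), inequalities \eqref{eq:twoblock} and
\eqref{eq:lower} bound the averaged parts:
\[
  \alpha\|\bar v(J)\|^2-\beta\|\bar v(A)\|^2
  \leq q\bigl(\|\bar v(J)\|^2+\beta\|\bar v(B)\|^2\bigr)
  \leq q\bigl(2\,\opt(\bp)-D_{\bp}\bigr).
\]
For the remainders, put \(a:=\tv^P(A)\) and \(b:=\tv^P(B)\). By
\eqref{eq:inner},
\begin{align*}
  \alpha\|a+b\|^2-\beta\|a\|^2
  &=\langle a,a+b\rangle+(2\alpha-1)\langle b,a+b\rangle-\beta\|b\|^2\\
  &\leq\sum_j(2\sigma_j-1)\,e_j(P)
  \leq2cD_{\bp}+2\alpha nt .
\end{align*}
Adding the two estimates proves the lemma.
\end{proof}

\subsection{The algorithm}

Set \(\delta:=\eps/108\) and \(\omega:=\delta/n^3\), and number the jobs so
that \(d_1\geq\dots\geq d_n\). Call job \(j\) \emph{major} if
\(d_j\geq\omega^2d_1\), and \emph{minor} otherwise. Let \(J_0\) be the set of
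major jobs. The algorithm has three steps.
\begin{enumerate}
\item Use Theorem~\ref{thm:additive} and \eqref{eq:gap} to find an assignment
of \(J_0\) with imbalance at most \(\Phi^*_{J_0}+\delta D(J_0)\).
\item While some \(j\in J_0\) has \(\sum_{i\in J_0}K_{ij}\chi_{ij}>2d_j\),
remove \(j\) and reinsert it greedily.
\item Insert the minor jobs greedily, in increasing order of index.
\end{enumerate}

\begin{lemma}[Properties of the output]\label{lem:output}
Step~2 makes at most \(n/\omega^2\) moves. The final assignment \(P\)
satisfies
\begin{enumerate}
\item[(a)] \(\Phi(P)\leq\Phi^*+3\delta D\);
\item[(b)] \(e_j(P)\leq2d_j+\delta D/n^2\) for all \(j\);
\item[(c)] \(e_j(P)\leq(n+1)d_j\) for all \(j\).
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:inner}, removing \(j\) in Step~2 lowers the imbalance by
\[
  2\sum_{i\in J_0}K_{ij}\chi_{ij}-(1-1/m)d_j>3d_j .
\]
Reinsertion raises it by at most \(d_j\), so each move gains more than
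\(2\omega^2d_1\). The imbalance starts at no more than \(2D\leq2nd_1\) and
stays nonnegative. This bounds the number of moves.

If \(i\) or \(j\) is minor, then \(K_{ij}\leq\sqrt{d_id_j}\leq\omega d_1\).
Hence \(\Phi\) and \(\Phi_{J_0}\) differ by at most
\(n^2\omega d_1\leq\delta D\) on every assignment of \(J\). Steps~2 and~3 do
not increase \(\Phi_{J_0}\), so
\[
  \Phi(P)\leq\Phi_{J_0}(P)+\delta D\leq\Phi^*_{J_0}+2\delta D
  \leq\Phi^*+3\delta D .
\]

For a major job \(j\), the major jobs contribute at most \(2d_j\) to
\(e_j(P)\). Each of the at most \(n-1\) minor jobs contributes at most
\(\min\{d_j,\omega d_1\}\). For a minor job \(j\), the jobs \(i<j\) contribute
at most zero in total, by Lemma~\ref{lem:glue}. Each job \(i\geq j\)
contributes at most \(d_j\), and \(d_j\leq\omega d_1\). Since
\(n\omega d_1\leq\delta D/n^2\), both (b) and (c) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
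The running time follows from Theorem~\ref{thm:additive} and
Lemma~\ref{lem:output}. We first show that the ratio is at most \(q\) whenever
\(q\geq1+\eps\). It suffices to consider endpoint vectors.

If \(1+\eps\leq q\leq6\), apply Lemma~\ref{lem:additive-transfer} with (a).
The error term is absorbed, because
\[
  3\alpha\delta D\leq108\,\delta D=\eps D\leq(q-1)D_{\bp}.
\]
If \(6\leq q\leq2n+3\), apply Lemma~\ref{lem:local-transfer} with (b), so that
\(c=2\) and \(t=\delta D/n^2\). Here \(q\leq5n\), and therefore
\[
  2\alpha nt\leq10\,q\delta D\leq\frac q6\,D\leq(q-5)D_{\bp}.
\]
If \(q\geq2n+3\), apply Lemma~\ref{lem:local-transfer} with (c), so that
\(c=n+1\) and \(t=0\).

Finally, if \(q<1+\eps\), then \(\bmu\leq\bp\leq(1+\eps)^2\bmu\). The bound
just proved, at distortion \((1+\eps)^2\), gives ratio at most \(1+\eps\).
\end{proof}

\section{An additive approximation scheme}\label{sec:additive}

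By \eqref{eq:gap}, after rescaling \(\eps\), it suffices to compute an
assignment with \(\Phi(P)\leq\Phi^*+32\eps D\). We may assume \(m\geq2\). Fix
\(R:=3^{\lceil1/\eps^2\rceil}\), so that \(\ln R\geq1/\eps^2\).

\subsection{Reduction to bounded ratios}

For \(c>0\), partition the jobs into the \emph{blocks}
\[
  J_t(c):=\{j:cR^t\leq r_j<cR^{t+1}\},\qquad t\in\mathbb Z .
\]

\begin{lemma}[Cutting into blocks]\label{lem:blocks}
For some \(c\in\{r_1,\dots,r_n\}\),
\(\ \sum_t\Phi^*_{J_t(c)}\leq(1+2\eps)^2\,\Phi^*\).
\end{lemma}

\begin{proof}
Let \(P\) minimize \(\Phi\), and regard \(g:=\tv^P(J)\) as a function from
\((0,\infty)\) to \(\mathbb R^m\). Choose \(c\in[1,R)\) at random with density
\(1/(c\ln R)\), and put \(\theta_t:=cR^t\). Then
\[
  \mathbb E\sum_t\theta_t\,|g(\theta_t)|^2
  =\frac1{\ln R}\int_0^\infty|g(\theta)|^2\,d\theta\leq\eps^2\Phi^* .
\]
Fix a value of \(c\) for which the sum is at most \(\eps^2\Phi^*\). From the
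definition of a profile,
\[
  \tv^P(J_t(c))=g\,\one_{(\theta_t,\theta_{t+1}]}
  +g(\theta_t)\one_{(0,\theta_t]}-g(\theta_{t+1})\one_{(0,\theta_{t+1}]} .
\]
Summed over \(t\), the squared norms of the first terms total \(\Phi^*\).
Those of the second terms total at most \(\eps^2\Phi^*\), as do those of the
third. The triangle inequality in the direct sum over \(t\) gives
\(\sum_t\Phi_{J_t(c)}(P)\leq(1+2\eps)^2\Phi^*\). Finally, raise \(c\), if
necessary, until a threshold first equals some \(r_i\). This does not change
the partition, which is then the one defined by \(r_i\).
\end{proof}

\subsection{Divisible jobs and an exchange argument}

Suppose that some jobs are declared divisible. A \emph{mixed assignment} may
split each of these among the machines, and places every other job on one
machine. A fraction \(\xi\) of job \(j\) contributes \(\xi f_j\) to the
profile, and \(\Phi\) is defined as before.

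\begin{lemma}[Free separation]\label{lem:separate}
In a mixed assignment, let \(G\) be a set of indivisible jobs on machine
\(k\), and let \(k'\) be a machine with no indivisible job. One can move \(G\)
to \(k'\), and move some divisible work from \(k'\) to \(k\), without
increasing \(\Phi\).
\end{lemma}

\begin{proof}
Number the jobs by nonincreasing ratio. Let \(a(t)\) and \(b(t)\) be the loads
that jobs \(1,\dots,t\) place on \(k\) and \(k'\). At every \(\theta\), these
two coordinates of the profile equal \(a(t)\) and \(b(t)\) for some \(t\). Our
moves preserve \(a(t)+b(t)\), so it is enough not to increase any
\(|a(t)-b(t)|\).

Let \(\psi(y)\) be the measure of
\([0,y]\cap\bigcup_{j\in G}[a(j-1),a(j)]\). This function is nondecreasing and
\(1\)-Lipschitz. Move \(G\) to \(k'\). For each \(j\), move an amount
\(\psi(b(j))-\psi(b(j-1))\) of job \(j\) from \(k'\) to \(k\). This amount lies
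between \(0\) and \(b(j)-b(j-1)\), so it is available, and it is zero for
indivisible jobs. The new difference of loads is
\[
  a(t)-b(t)-2\bigl(\psi(a(t))-\psi(b(t))\bigr).
\]
Since \(\psi(a(t))-\psi(b(t))\) lies between \(0\) and \(a(t)-b(t)\), the
absolute value has not increased.
\end{proof}

We use two known algorithms. First, convex quadratic programs with rational
data can be solved exactly in polynomial time~\cite{ktk}. Second, consider a
sequence of jobs fractionally assigned to \(m\geq2\) machines. Liu and
Reis~\cite[Theorem~1]{lr} compute in polynomial time an integral assignment
such that, for every prefix of the sequence and every machine, the two loads
differ by at most the largest job size.

\subsection{Solving one block}

\begin{lemma}[Bounded ratios]\label{lem:bounded}
If all ratios \(r_j\) are within a factor \(R\) of each other, an assignment
with \(\Phi(P)\leq\Phi^*+24\eps D\) can be computed in time
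\(f(\eps)\,|I|^{O(1)}\).
\end{lemma}

\begin{proof}
Scaling all sizes, or all weights, multiplies \(\Phi\) and \(D\) by the same
factor. We may therefore assume
\[
  1\leq r_j\leq R,\qquad m\leq\sum_j\mu_j^2\leq4m,
\]
and in particular \(D\geq m\). Set
\[
  \eta:=\frac\eps R,\qquad
  \gamma:=\frac{\eps^2\eta^2}{128R},\qquad
  \Lambda:=\frac8{\eta\gamma},\qquad
  N:=\Bigl\lceil\frac\Lambda\eta\Bigr\rceil .
\]
Declare the jobs with \(\mu_j\leq\eta\) divisible, and call the others
\emph{large}. Their total size is at most \(\sum_j\mu_j^2/\eta\leq4m/\eta\). A
large job is \emph{huge} if \(\mu_j>\Lambda\).

For an assignment \(Y\) of the large jobs, let \(v^Y\) be its profile, and let
\(\varphi(Y)\) be the least value of \(\sqrt\Phi\) over the mixed assignments
extending it. An optimal extension is found by a convex quadratic program.
Relabeling the machines does not change \(\varphi\). Since centering is a
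contraction,
\begin{equation}\label{eq:lipschitz}
  |\varphi(Y)-\varphi(Y')|\leq\|v^Y-v^{Y'}\| .
\end{equation}

\smallskip\noindent\emph{A structured solution.}
Restrict an optimal assignment to the large jobs. The result has
\(\varphi\leq\sqrt{\Phi^*}\). Put \(m_0:=\lfloor\gamma m\rfloor\leq m/4\). At
least \(m/2\) machines have large-job load at most \(8/\eta\). Form \(m_0\)
disjoint pairs of them, and in each pair move all large jobs to one machine.
The squared norm of the change in profile is at most
\(2m_0R(8/\eta)^2\leq\eps^2m\). Now at least \(m_0\) machines hold no large
job.

Next, scan the large jobs on each machine and collect them into groups. Start
a new group whenever the next job would take the current nonempty group above
total size \(\Lambda\). Each group is a single job or has size at most
\(\Lambda\). Two consecutive groups have total size above \(\Lambda\), so a
machine with large-job load \(y\) has at most \(1+2y/\Lambda\) groups. The
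number of groups beyond the first on each machine is thus at most
\(8m/(\eta\Lambda)=\gamma m\) in total, and hence at most \(m_0\). By
Lemma~\ref{lem:separate}, each of them can move to its own cleared machine
without increasing \(\varphi\). We obtain an assignment \(Y_1\) with
\begin{equation}\label{eq:Y1}
  \varphi(Y_1)\leq\sqrt{\Phi^*}+\eps\sqrt m .
\end{equation}
In \(Y_1\), each huge job is the only large job on its machine, and every
other machine has at most \(N\) large jobs.

\smallskip\noindent\emph{Boundedly many candidates.}
Partition \((\eta,\Lambda]\times[1,R]\) into finitely many rectangles with
sides at most \(\xi:=\eps^2/(N^2(R+\Lambda^2))\). The \emph{type} of a large
job that is not huge is the rectangle containing \((\mu_j,r_j)\). Two jobs of
one type satisfy
\[
  \|f_i-f_j\|^2\leq R\xi^2+\Lambda^2\xi\leq(\eps/N)^2 .
\]
A \emph{configuration} is a multiset of at most \(N\) types, possibly empty.
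The number \(\Gamma\) of configurations depends only on \(\eps\). Put
\(\zeta:=\eps^2/(\Gamma RN^2\Lambda^2)\) and \(b:=\lceil\zeta m\rceil\).

Enumerate all vectors \((z_C)\), indexed by configurations, whose entries are
multiples of \(b\) in \([0,m]\). There are at most \((1+1/\zeta)^\Gamma\) of
them. Each defines a candidate assignment of the large jobs as follows. Give
every huge job its own machine. For each \(C\), fill \(z_C\) further machines
with arbitrary jobs of the types in \(C\). Deal the remaining large jobs to
the remaining machines in round-robin order. Discard the vector if there are
too few jobs or machines.

Consider the vector obtained by rounding the configuration counts of \(Y_1\)
down to multiples of \(b\). It is not discarded; let \(Y_2\) be its candidate.
Relabel the machines so that, in \(Y_1\) and \(Y_2\), the huge jobs and the
filled configurations correspond. On each filled machine the two profiles
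differ in norm by at most \(\eps\). At most \(\Gamma(b-1)\leq\Gamma\zeta m\)
machines remain. In both assignments they hold the same total number of large
jobs, so in both each of them holds at most \(N\), of size at most
\(\Lambda\). Consequently,
\[
  \|v^{Y_1}-v^{Y_2}\|^2\leq\eps^2m+\Gamma\zeta m\cdot R(N\Lambda)^2=2\eps^2m .
\]
By \eqref{eq:lipschitz} and \eqref{eq:Y1}, the best candidate has
\(\varphi\leq\sqrt{\Phi^*}+3\eps\sqrt m\).

\smallskip\noindent\emph{Rounding.}
Take an optimal extension of the best candidate. Order the divisible jobs by
nonincreasing ratio, and round them by the Liu--Reis algorithm. Each
coordinate of the profile changes by at most \(\eta\) at each point of
\((0,R]\), so the change has norm at most \(\eta\sqrt{Rm}\leq\eps\sqrt m\).
The resulting assignment satisfies
\(\sqrt{\Phi(P)}\leq\sqrt{\Phi^*}+4\eps\sqrt D\). Squaring and using
\(\Phi^*\leq D\) proves the lemma.
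\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
For each \(c\in\{r_1,\dots,r_n\}\), apply Lemma~\ref{lem:bounded} to the
nonempty blocks \(J_t(c)\), and combine the results by Lemma~\ref{lem:glue}.
Return the best of these assignments. By Lemma~\ref{lem:blocks}, its imbalance
is at most \((1+2\eps)^2\Phi^*+24\eps D\leq\Phi^*+32\eps D\).
\end{proof}

\section{Exact robustness of the list rule for each machine count}
\label{sec:list}

\subsection{The exact curves}

Fix \(m\) and \(\alpha\). For integers \(i,j\geq0\) with \(i+j<m\), and for
\(\rho>1\), put
\[
  y:=\frac im,\qquad u:=\frac{m-i-j}m,\qquad c:=(2\alpha-1)\rho-2\alpha,
\]
and define
\[
  F_{ij}(\rho,s):=\frac{\rho(1+ys)^2}{u+y}-2\alpha ys+cys^2
  +\frac{\beta\rho}{\rho+u}-\alpha-\frac{\alpha j}{2m(\rho-1)} .
\]
For \(s\geq0\) this is strictly increasing in \(\rho\). Let
\begin{equation}\label{eq:Lm}
  \cL_m(\alpha):=\inf\bigl\{\rho>1:\ F_{ij}(\rho,s)\geq0
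  \text{ for all such }i,j\text{ and all }0\leq s\leq1/u\bigr\}.
\end{equation}
Each \(F_{ij}\) is a polynomial of degree at most two in \(s\), so its minimum
is at an endpoint or at the vertex. After clearing denominators,
\(\cL_m(\alpha)\) is a root of one of finitely many explicit polynomials of
degree at most four.

Two cases are familiar. First, \(F_{00}=(\rho^2-\alpha)/(\rho+1)\) vanishes at
\(\sqrt\alpha\). Second, for \(\alpha=1\) and \(j\geq1\), the root of
\(F_{0j}\) is \(1+(\sqrt{j(2m-j)}-j)/(2m)\), the expression in~\cite{js}.

\subsection{A finite-dimensional problem}

We use the reductions of \cite[Lemmas~2.2 and~2.3]{ac}. They show that, for
fixed \(m\), the supremum \(\cR_m(\alpha)\) is unchanged if all ratios
\(w_j/\mu_j\) are required to be equal and \(\bp\) is required to be an
endpoint vector. After scaling the weights, the list order is arbitrary and
\(w_j=\kappa_jp_j\), where \(\kappa_j=\alpha\) for unstretched jobs and
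\(\kappa_j=1\) for stretched jobs.

Consider a schedule without idle time in which machine \(k\) has total load
\(L_k\), unstretched load \(U_k\), and stretched load \(Z_k\). A pair of jobs
on one machine contributes the product of their sizes times the coefficient
\(\kappa\) of the later job. Hence
\begin{equation}\label{eq:loads}
  \sum_k\bigl(L_k^2+\beta U_k^2\bigr)
  \ \leq\ 2\cost-\sum_j\kappa_jp_j^2
  \ \leq\ \sum_k\bigl(\alpha L_k^2-\beta Z_k^2\bigr).
\end{equation}
The left bound is attained when unstretched jobs go first, and the right bound
when they go last.

Let \(\bs\in\mathbb R^m_{\geq0}\) satisfy \(s_m=0\). For \(h\geq0\), define
\[
  W(h,\bs):=\min\Bigl\{\sum_k(s_k+g_k)^2:\ g_k\geq0,\ \sum_kg_k=mh\Bigr\}.
\]
The minimum raises every smaller \(s_k\) to the \emph{level} \(t\geq0\)
determined by \(\sum_k\max\{t-s_k,0\}=mh\). For \(x,z\geq0\), put
\(\ell:=x+z\). Let \(\tau\leq\lambda\) be the levels for \(h=x\) and
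\(h=\ell\), and set
\begin{align*}
  \cA&:=m(\alpha\ell^2-\beta z^2)+2\alpha\sum_ks_k(\ell+s_k),\\
  \cC&:=W(\ell,\bs)+\beta W(x,\bs)+\alpha\sum_ks_k^2 .
\end{align*}

\begin{lemma}[Reduction to suffix sizes]\label{lem:finite}
\(\cR_m(\alpha)\) is the maximum of \(\cA/\cC\) over all nonzero
\((x,z,\bs)\) as above.
\end{lemma}

\begin{proof}
Both functions are continuous and homogeneous of degree two, and \(\cC>0\)
away from the origin. The maximum therefore exists. It is at least one, as
\(\cA=\cC\) when \(\ell=0\).

For the lower bound, list \(m\nu\) stretched jobs of size \(z/\nu\), then
\(m\nu\) unstretched jobs of size \(x/\nu\), and then one unstretched job of
each size \(s_k\), omitting jobs of size zero. As \(\nu\to\infty\), twice the
list cost tends to \(\cA\). For comparison, put the job of size \(s_k\) first
on machine \(k\). Fill to level \(\tau\) with the small unstretched jobs, and
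then to level \(\lambda\) with the stretched jobs, up to errors \(O(1/\nu)\).
By \eqref{eq:loads}, twice this cost tends to \(\cC\).

For the upper bound, take a list schedule and let \(\ell\) be its least
machine load. If \(\ell=0\), the schedule is optimal, so assume \(\ell>0\). No
job starts after time \(\ell\). As in~\cite{ac}, cut every machine at time
\(\ell\), and divide the work before the cut into pieces of size at most
\(\eta\), each keeping its coefficient \(\kappa\). Each machine has at most one
\emph{suffix piece} after the cut, and one machine, say \(m\), has none.
Replace each job by its consecutive pieces in both the list schedule and an
optimal schedule, obtaining \(S\) and \(S^*\). The two costs drop by the same
amount, so their ratio does not decrease.

We next eliminate stretched suffix pieces. The ratio \(\cost(S)/\cost(S^*)\)
is a quotient of affine functions of the coefficient \(\kappa\in[0,\alpha]\)
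of one such piece. It therefore does not decrease when \(\kappa\) is moved to
a suitable endpoint. If that endpoint is \(0\), delete the piece. This
preserves the cost of \(S\), where the piece is last, and does not increase
the cost of \(S^*\). We may thus assume that all suffix pieces are
unstretched. Let \(s_k\) be the suffix size on machine \(k\), and let \(mx\)
and \(mz\) be the total unstretched and stretched loads before the cut.

Apply the right side of \eqref{eq:loads} to the work before the cut, where
\(\sum_kZ_k^2\geq mz^2\). Adding the suffix pieces gives
\(2\cost(S)\leq\cA+\alpha\eta\ell m\).

In \(S^*\) we claim that \(\sum_kL_k^2\geq W(\ell,\bs)\). To see this, give all
pieces a common ratio and declare the work before the cut divisible. If two
suffix pieces share a machine, some machine has none, and
Lemma~\ref{lem:separate} moves one of them there without increasing
\(\sum_kL_k^2\). Once all are on distinct machines, the claim is the
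definition of \(W\). The same argument for the unstretched pieces gives
\(\sum_kU_k^2\geq W(x,\bs)\). By \eqref{eq:loads},
\(2\cost(S^*)\geq\cC\geq m\ell^2\). The original ratio is therefore at most
\(\cA/\cC+\alpha\eta/\ell\), and we let \(\eta\downarrow0\).
\end{proof}

\subsection{The threshold and the extremal instances}

Let \(a:=x+\frac1m\sum_ks_k\) be the average unstretched load. Then
\begin{equation}\label{eq:A-totals}
  \cA=m\bigl(\alpha(a+z)^2-\beta z^2\bigr)
  +\alpha\Bigl(2\sum_ks_k^2-\frac1m\Bigl(\sum_ks_k\Bigr)^2\Bigr).
\end{equation}

\begin{lemma}[Threshold]\label{lem:threshold}
If \(q\geq2-1/m\), then \(\cR_m(\alpha)=q\). Otherwise,
\(q<\cR_m(\alpha)<2-1/m\).
\end{lemma}

\begin{proof}
Put \(T:=m((a+z)^2+\beta a^2)\), which is positive, and
\(E:=\alpha\sum_ks_k^2\). By convexity, \(\cC\geq T+E\). By
\eqref{eq:A-totals}, \eqref{eq:twoblock}, and
\((\sum_ks_k)^2\geq\sum_ks_k^2\),
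\[
  \cA\leq qT+(2-1/m)E .
\]
This proves both upper bounds. The point \(\bs=0\), \(x=1\), \(z=q\) has ratio
\(q\). If \(q<2-1/m\), take \(\bs=(1,0,\dots,0)\), \(x=1-1/m\), and \(z=q\).
The bounds on \(\cA\) and \(\cC\) are then equalities with \(E>0\), so the
ratio exceeds \(q\).
\end{proof}

Call a suffix size \emph{middle} if it lies in \((\tau,\lambda)\), and
\emph{high} if it is at least \(\lambda\).

\begin{lemma}[At most one middle size]\label{lem:shape}
Suppose \(q<2-1/m\). Some maximizer of \(\cA/\cC\) has \(\ell=1\), has every
positive \(s_k\) middle or high, and has all middle sizes equal.
\end{lemma}

\begin{proof}
Let \(\rho:=\cR_m(\alpha)\) and \(H:=\rho\,\cC-\cA\). Then \(H\geq0\), with
equality at the maximizers. Since \(\rho>1\), a maximizer has \(\ell>0\), and
we scale to \(\ell=1\).

We first show that no maximizer has \(0<s_k\leq\tau\). Otherwise, replace
\(s_k\) by \(s_k+t\) and \(x\) by \(x-t/m\) for small \(|t|\), which keeps
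\(a\) and \(z\) fixed. For \(t<0\), neither value of \(W\) increases, since we
can add \(|t|\) to \(g_k\). For \(t>0\), each increases by at most \(2t^2\),
since we can subtract \(t\) from \(g_m\), and machines \(k\) and \(m\) were at
the same level. By \eqref{eq:A-totals}, there is a constant \(b\) such that
\[
  0\leq H\leq bt+\alpha\Bigl(\rho-2+\frac1m\Bigr)t^2
  +2\alpha\rho\,\max\{t,0\}^2 .
\]
Small positive \(t\) forces \(b\geq0\). The right side is then negative for
\(t<0\), because \(\rho<2-1/m\) by Lemma~\ref{lem:threshold}. This is a
contradiction.

Now vary the middle sizes within \([\tau,\lambda]\), keeping their sum fixed.
The levels do not move, and \(H\) changes by \(c\) times the change in
\(\sum_ks_k^2\). If \(c>0\), minimality of \(H\) forces the middle sizes to be
equal. If \(c\leq0\), move two of them apart until one reaches \(\tau\) or
\(\lambda\). The result is again a maximizer, with fewer middle sizes. Repeat
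until at most one remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The threshold statement is Lemma~\ref{lem:threshold}. For the formula, fix
\(\rho>1\). Consider a point with \(\ell=1\) that has \(i\) suffix sizes equal
to \(s\in[0,1/u]\), \(j\) further sizes \(h_1,\dots,h_j\), and \(um\) other
machines with no suffix.

In \(W(x,\bs)\), it is feasible to fill only those \(um\) machines, to level
\(x/u\). In \(W(1,\bs)\), it is feasible to fill them and the \(i\) machines to
level \((1+ys)/(u+y)\), which is at least \(s\) exactly when \(s\leq1/u\).
Substituting these two fillings gives
\begin{equation}\label{eq:residual}
\begin{aligned}
  \frac{\rho\,\cC-\cA}m\leq{}&
  \frac{\rho(1+ys)^2}{u+y}-2\alpha ys+cys^2-\alpha\\
  &+\beta\Bigl(\frac{\rho x^2}u+(1-x)^2\Bigr)
  +\frac{2\alpha}m\sum_{k=1}^j\bigl((\rho-1)h_k^2-h_k\bigr).
\end{aligned}
\end{equation}
The right side is minimized at \(x=u/(\rho+u)\) and \(h_k=1/(2(\rho-1))\),
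where it equals \(F_{ij}(\rho,s)\).

If \(\rho>\cR_m(\alpha)\), the left side is always nonnegative by
Lemma~\ref{lem:finite}. Hence every \(F_{ij}(\rho,s)\) is nonnegative, and
\(\cL_m(\alpha)\leq\cR_m(\alpha)\).

For the reverse inequality, put \(\rho:=\cR_m(\alpha)\). We may assume
\(\rho>1\). By strict monotonicity in \(\rho\), it suffices to find admissible
\(i,j,s\) with \(F_{ij}(\rho,s)\leq0\). If \(q\geq2-1/m\), take \(i=j=0\).
Otherwise take the maximizer from Lemma~\ref{lem:shape}, with \(i\) middle
sizes equal to \(s\) and \(j\) high sizes, and with \(s:=0\) if \(i=0\). The
two fillings above are then the optimal ones, and \(s<\lambda\) gives
\(s<1/u\). So \eqref{eq:residual} is an equality whose left side is zero, and
\(F_{ij}(\rho,s)\leq0\).
\end{proof}

\begin{remark}[Two suffix sizes can be necessary]
The extremal instances in~\cite{ac} and~\cite{js} have one suffix size, which
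corresponds to \(ij=0\). This is not always enough for fixed \(m\). Take
\(m=9\), \(\alpha=625/352\), and \(\rho=25/18\), so that \(c=-25/3168<0\).
Among the pairs with \(ij=0\), direct evaluation shows that \(\min_sF_{ij}\) is
zero for \((2,0)\) and \((0,2)\), and positive for the others. For slightly
larger \(\alpha\), the ratio exceeds \(25/18\). By continuity, a maximizer with
one suffix size would then have two suffix pieces and \(c<0\). They cannot
both be middle, since moving them apart would make \(H\) negative. They cannot
both be high, since their size would be \(1/(2(\cR_9(\alpha)-1))<9/7=\lambda\).
\end{remark}

\section{Conclusion}

For \(\alpha\geq(1+\eps)^2\), the best deterministic guarantee under distortion
\(\alpha\) is attained by a single schedule computed in polynomial time.
Neither knowledge of \(\alpha\), nor adaptivity, nor unlimited computation
improves the worst-case ratio in this range. On \(m\) machines, the much
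simpler list rule attains the same ratio exactly when \(\alpha\geq(2-1/m)^2\),
and \eqref{eq:Lm} gives its ratio below that threshold.

The function \(f\) obtained from our proof is very large, and we have not
tried to reduce it. The lower bound \(\sqrt\alpha\) applies to deterministic
algorithms, and we leave the optimal randomized ratio open.

\section*{Declaration of AI Assistance}
This paper was written by an AI system. Its proofs do not rely on computer
calculation and have not been machine-checked.

\end{document}
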